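# A Short Route to Long Range Correlations in Nonequilibrium Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sewell's theorem [9] that, under hypotheses of regression, chaoticity and local equilibrium, the hydrodynamical fluctuations about a steady state (a) form a generalised Onsager-Machlup process and (b) have long range spatial correlations unless a certain matrix field vanishes. We obtain (b), independently of (a), by testing the fluctuation-dissipation relation against a locally constant function. This shows that short range correlations force the static susceptibility to solve the linearised hydrodynamical equation.

## 1. Introduction

A system carrying a steady current usually has correlations that extend over macroscopic distances, even far from any critical point. This was established for stochastic lattice gases by Spohn [12], and the role of conservation laws in producing such correlations was brought out in [3,4]. For one conserved quantity, an equation for them was derived from macroscopic fluctuation theory in [1].

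A model-independent result, for any number of conserved quantities, is due to Sewell [9]. From hypotheses of regression, chaoticity and local equilibrium he deduced that

(a) the fluctuation field is Gaussian and obeys a linear Langevin equation with an explicit white noise, as in the equilibrium theory of Onsager and Machlup [8]; and

(b) its static correlations are of long range whenever a matrix field $\Phi$, built from the transport coefficients and the entropy, is not identically zero.

He developed the theory further in [10] and gave a compact account, with an additional criterion, in [11]. The proofs in [9] and [11] take the same route. Schwartz's structure theorem expands a kernel supported on the diagonal in derivatives of $\delta$, and a scaling argument is invoked to identify the coefficients. This is done first for the noise and then, supposing short range correlations, for the static covariance. Both kernels are inserted into a matrix equation for distributions in two variables, and $\Phi$ is what survives the cancellations.

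This note starts from the observation that $\Phi$ is the symmetric part of $\mathcal LJ$, where $\mathcal L$ is the linearised hydrodynamical operator and $J$ is the static susceptibility. The fluctuation-dissipation relation has three terms. If the correlations are of short range, and one test function is constant near the support of the other, two of the terms vanish by the conservation law. The third then reads $\mathcal LJ=0$. The two-variable calculation is thus unnecessary, and so are the Gaussian property and the form of the noise covariance. One elementary lemma, proved in full, replaces both the structure theorem and the scaling argument, and it serves for (a) as well.

## 2. The Model

*The Quantum Picture.* The system of [9] consists of $N$ particles, coupled to reservoirs at the boundary of a dilate of a bounded open region $\Omega\subset\mathbf R^d$. It has $n$ locally conserved densities. It is assumed there that their steady state fluctuations, on the diffusive scale, converge as $N\to\infty$ to a classical stationary process $\xi_t$. The remaining hypotheses and the conclusions concern this limit, so we start from it.

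*The Hydrodynamical Picture.* Let $q:\Omega\to\mathbf R^n$ be a smooth stationary solution of
$$\partial_tq_t=\nabla\cdot\bigl(K(q_t)\nabla q_t\bigr).\tag{1}$$
Its values lie in a single phase region, where the $n$-by-$n$ matrices $K$ and $J=-(s'')^{-1}$ are smooth, $s$ being the entropy density. From now on these matrices are evaluated at $q(x)$ and regarded as functions of $x$. We put $M_{\rm sym}=\frac12(M+M^T)$ and $S=(KJ)_{\rm sym}$. Repeated indices are summed, and $(\cdot,\cdot)$ is the $L^2$ inner product, summed over all components.

The linearisation of Eq. (1) at $q$ is $\partial_t\phi=\mathcal L\phi$, where
$$\mathcal L\phi=\nabla\cdot\mathcal K\phi,\qquad (\mathcal K\phi)_j=K_{jl}\nabla\phi_l+\frac{\partial K_{jl}}{\partial q_m}\,\phi_m\nabla q_l.\tag{2}$$
These operators act on matrices column by column. The formal adjoint of $\mathcal L$ is $\mathcal L^*=-\mathcal K^*\nabla$. Hence *$\mathcal L^*g$ vanishes on any open set on which $g$ is constant.*

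*The Fluctuation Field.* Let $\mathcal D=C_c^\infty(\Omega;\mathbf R^n)$. Let $\mathcal V$ be a locally convex space of smooth functions which contains $\mathcal D$ continuously and is invariant under $\mathcal L^*$. The setting of [9] is $\mathcal V=\mathcal D$. We allow a larger space, at no cost in the proofs, because diffusion does not preserve compact supports.

The process $\xi_t(f)$, $t\ge0$, $f\in\mathcal V$, is centred and stationary, and is linear and mean square continuous in $f$. Its static covariance is
$$W(f,g)=E\bigl(\xi_0(f)\xi_0(g)\bigr).\tag{3}$$
A bilinear form on test functions has *zero range* if it vanishes on all pairs with disjoint supports. This is so whenever its kernel is supported on the diagonal.

## 3. The Fluctuations: Hypotheses and Langevin Equation

The hypotheses below are those of [9], or consequences of them, written in terms of test functions.

*Regression and Dissipativity.* The first two correspond to Eqs. (7)-(10) of [9].

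**(R)** There is a semigroup $T_t^*$ on $\mathcal V$ with $\frac{d}{dt}T_t^*f=\mathcal L^*T_t^*f=T_t^*\mathcal L^*f$, and $E(\xi_t(f)\mid\xi_u)=\xi_u(T^*_{t-u}f)$ for $t\ge u$.

**(D)** For each $f\in\mathcal V$, $\xi_0(T_t^*f)\to0$ in probability as $t\to\infty$.

By (R) and stationarity,
$$E\bigl(\xi_t(f)\xi_u(g)\bigr)=W(T^*_{t-u}f,g)\qquad(t\ge u),\tag{4}$$
and therefore
$$E\bigl((\xi_t-\xi_0)(f)\,(\xi_t-\xi_0)(g)\bigr)=W(f-T_t^*f,g)+W(f,g-T_t^*g).\tag{5}$$
In particular $(\xi_t-\xi_0)(f)$ has $L^2$ norm $O(t^{1/2})$, and by stationarity $\xi_t(f)$ is jointly mean square continuous in $(t,f)$. Define the integrated noise by
$$w_t(f)=\xi_t(f)-\xi_0(f)-\int_0^t\xi_u(\mathcal L^*f)\,du.\tag{6}$$
The integral has norm $O(t)$. So $E(w_t(f)w_t(g))$ differs from (5) by $O(t^{3/2})$, and we obtain the usual fluctuation-dissipation relation (cf. [9, Eq. (18)]):
$$\lim_{t\downarrow0}t^{-1}E\bigl(w_t(f)w_t(g)\bigr)=-W(\mathcal L^*f,g)-W(f,\mathcal L^*g).\tag{7}$$

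*Chaoticity.* Let $\tilde\eta$ be the stochastic part of the current. It is a mean square continuous random distribution on $\Omega\times(0,\infty)$, with $nd$ components. We denote its covariance by $\Gamma$.

**(C1)** $\partial_tw=-\nabla\cdot\tilde\eta$, and $\Gamma$ has zero range.

**(C2)** The process $w$ is Gaussian.

Given $t>0$, choose $\theta_k\in C_c^\infty(0,\infty)$ which rises monotonically to $1$ within $(0,1/k)$, stays there until $t$, and falls monotonically to $0$ within $(t,t+1/k)$. By the continuity of $w$ and (C1),
$$w_t(f)=-\lim_k\int\theta_k'(u)\,w_u(f)\,du=\lim_k\tilde\eta(\theta_k\nabla f)\qquad(f\in\mathcal D)\tag{8}$$
in mean square. In the setting of [9], (C2) thus follows from the assumption made there that $\tilde\eta$ is Gaussian.

*Local Equilibrium.* Let $U\subset\mathbf R^p$ be open, let $\Lambda$ be a diagonal matrix with diagonal entries in $(0,\frac12]$, and put $\lambda=\det\Lambda$. For a test function $f$ on $\mathbf R^p$, write
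$$f_{z,k}(y)=f\bigl(\Lambda^{-k}(y-z)\bigr).$$
Let $B$ be a separately continuous bilinear form on vector valued test functions on $U$, and let $c$ be a continuous matrix function on $U$. We say that $B$ has *local intensity* $c$ if
$$\lim_{k\to\infty}\lambda^{-k}B(f_{z,k},g_{z,k})=(f,c(z)g)\tag{9}$$
for all $z\in U$ and all test functions $f,g$ on $\mathbf R^p$. No uniformity in $z$ is required.

**(L1)** $W$ has local intensity $J$, where $U=\Omega$ and $\Lambda x=x/2$.

**(L2)** $\Gamma$ has local intensity $2S$, where $U=\Omega\times(0,\infty)$ and $\Lambda(x,t)=(x/2,t/4)$.

In (L2), $S$ acts on each of the $d$ spatial components of the current. These conditions are Eqs. (26) and (27) of [9], restricted to $\epsilon=2^{-k}$.

**Lemma.** *If $B$ has zero range and local intensity $c$, then $B(f,g)=(f,cg)$.*

**Comment.** This is a relative of Łojasiewicz's theorem that a distribution is determined by its point values [6]. The proof uses nested boxes, as in Goursat's proof of Cauchy's theorem, and a self-similar mollifier of the kind employed in [7] and [2, Appendix A]. We quote one standard consequence of the Banach-Steinhaus theorem [5, Theorem 2.1.8]: if distributions $h_k$ tend weakly to $0$ and test functions $f_k$ converge in $C_c^\infty$, then $h_k(f_k)\to0$. Applied to one argument and then to the other, it shows that Eq. (9) with $c=0$ persists, along any subsequence, when $f$ and $g$ are replaced by convergent sequences.

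**Proof of Lemma.** The form $(f,cg)$ satisfies both hypotheses. Subtracting it and taking components, we may assume that $c=0$ and that the test functions are scalar.

Let $Y_0,Y_1,\dots$ be independent random vectors with a common smooth density supported in $Q=[-1,1]^p$. Then $Z=\sum_{i\ge0}\Lambda^iY_i$ has a smooth density $\rho$, supported in $2Q$. Fix a test function $g$ on $U$, and put
$$F_k(z)=\lambda^{-k}B(\rho_{z,k},g)$$
whenever the box $z+2\Lambda^kQ$ lies in $U$. These functions are mollifications of the distribution $B(\cdot,g)$ and converge to it, so it suffices to prove that they vanish.

Now $\lambda^{-k}\rho_{z,k}$ is the density of $z+\Lambda^kZ$, and $Z=Y_0+\Lambda Z'$, where $Z'$ is a copy of $Z$ independent of $Y_0$. Hence
$$F_k(z)=E\,F_{k+1}(z+\Lambda^kY_0).\tag{10}$$
Starting from any $z_j$ in the domain of $F_j$, we can therefore choose successively $z_{k+1}\in z_k+\Lambda^kQ$ so that $|F_k(z_k)|$ never decreases. The boxes $z_k+2\Lambda^kQ$ are nested and so have a common point $z\in U$. Thus $z_k=z+\Lambda^ka_k$ with $a_k\in2Q$.

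Take a test function $\chi$ equal to $1$ near $4Q$, and put
$$f^{(k)}(y)=\rho(y-a_k),\qquad g^{(k)}(y)=\chi(y)\,g(z+\Lambda^ky).$$
Then $f^{(k)}_{z,k}=\rho_{z_k,k}$, and $g^{(k)}_{z,k}=g$ near the support of this function. Since $B$ has zero range,
$$F_k(z_k)=\lambda^{-k}B\bigl(f^{(k)}_{z,k},g^{(k)}_{z,k}\bigr).$$
Along a subsequence on which $a_k$ converges, both $f^{(k)}$ and $g^{(k)}$ converge in $C_c^\infty$, so the right hand side tends to $0$. Hence $F_j(z_j)=0$. ∎

*The Onsager-Machlup Process.* We can now prove (a).

**Proposition 1.** *Assume (R), (D), (C1), (C2) and (L2). Then $\Gamma(F,G)=2(F,SG)$, and $w$ is the Wiener process with covariance*
$$E\bigl(w_t(f)w_{t'}(g)\bigr)=2\min(t,t')\,(\nabla f,S\nabla g)\qquad(f,g\in\mathcal D).\tag{11}$$
*The field $\xi$ is a Gaussian Markov process satisfying $d\xi_t=\mathcal L\xi_t\,dt+dw_t$. The increments of $w$ after any time are independent of the history of $\xi$ up to that time.*

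**Proof of Proposition 1.** The Lemma gives $\Gamma$, and Eq. (8) then gives Eq. (11). The Langevin equation is Eq. (6).

For the Gaussian property we let the initial condition decay, as in [9]. Let $\mathcal G$ be the closed linear span in $L^2$ of the variables $w_t(f)$, $f\in\mathcal V$. By (C2), its elements are Gaussian. If $P$ is the orthogonal projection onto $\mathcal G^\perp$, then Eq. (6) gives $\frac{d}{du}P\xi_u(f)=P\xi_u(\mathcal L^*f)$. By the product rule, which joint continuity justifies, $P\xi_u(T^*_{t-u}f)$ is constant for $0\le u\le t$. Hence
$$\xi_t(f)-\xi_0(T_t^*f)\in\mathcal G.$$
By (D), a finite sum $\sum_i\xi_{t_i+\tau}(f_i)$ therefore differs from a Gaussian variable by a term that tends to $0$ in probability as $\tau\to\infty$. Its law does not depend on $\tau$, and so is Gaussian. Thus $\xi$ is Gaussian and, by Eq. (6), so is the pair $(\xi,w)$.

Finally, let $r\le u\le t$. By Eq. (4) and (R), both $\xi_t(f)-\xi_u(T^*_{t-u}f)$ and $w_t(f)-w_u(f)$ are orthogonal to every $\xi_r(g)$. They are therefore independent of the history of $\xi$ up to time $u$. This proves the Markov property and the last assertion. ∎

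## 4. Correlations of Long Range

Following [9], we say that the correlations are of *long range* if the kernel of $W$ is not supported on the diagonal of $\Omega^2$. The field $\Phi$ of [9, Eqs. (31), (32)] is defined by
$$\Phi=\Delta S+\nabla\cdot\Psi_{\rm sym},\qquad\Psi_{jk}=\frac{\partial K_{jl}}{\partial q_m}\bigl(J_{mk}\nabla q_l-J_{lk}\nabla q_m\bigr).\tag{12}$$

**Proposition 2.** *Assume (R), (C1) and (L1). If $W$ has zero range on $\mathcal D$, then $\mathcal LJ=0$. Moreover $\Phi=(\mathcal LJ)_{\rm sym}$. Hence the correlations are of long range whenever $\Phi$ is not identically zero.*

**Comments.** (1) The last assertion is the Proposition of [9], here obtained without (D), (C2) or (L2). For a given profile $q$, the operator $\mathcal L$ depends only on the transport coefficients, and $J$ only on the entropy. The equation $\mathcal LJ=0$ therefore imposes a special relation between the two, and in this sense long range correlations are generic.

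(2) For the symmetric exclusion process on an interval, $\mathcal L=d^2/dx^2$, $J=q(1-q)$ and $q(x)=a+bx$. Hence $\mathcal LJ=-2b^2$, and any nonzero gradient produces long range correlations, in agreement with [12].

**Proof of Proposition 2.** Suppose that $W$ has zero range. By the Lemma, $W(f,g)=(f,Jg)$ on $\mathcal D$. Given $f\in\mathcal D$ and $v\in\mathbf R^n$, choose $g\in\mathcal D$ equal to $v$ near the support of $f$. Then $\nabla g$ and $\mathcal L^*g$ both vanish near that support. So the left hand side of Eq. (7) is zero, by Eq. (8) and (C1), and $W(f,\mathcal L^*g)$ is zero too. What remains of Eq. (7) is
$$0=W(\mathcal L^*f,g)=(\mathcal L^*f,Jv)=\bigl(f,(\mathcal LJ)v\bigr).$$
As $f$ and $v$ are arbitrary, $\mathcal LJ=0$.

To identify $\Phi$, insert $K\nabla J=\nabla(KJ)-(\nabla K)J$ into Eq. (2). This gives
$$\mathcal KJ=\nabla(KJ)+\Psi.\tag{13}$$
Taking the divergence and then the symmetric part, we obtain $(\mathcal LJ)_{\rm sym}=\Phi$. ∎

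*The Additional Criterion.* If (L2) is also assumed, a locally linear test function recovers the further condition derived in [11, Section 4]. Suppose again that $W$ has zero range, and let $A_1,\dots,A_d$ be the spatial components of $A=\mathcal KJ$. Since $\mathcal K(Jg)=Ag+KJ\nabla g$, we have
$$-W(\mathcal L^*f,g)=(\nabla f,Ag)+(\nabla f,KJ\nabla g).$$
Eq. (11), which used only (C1) and (L2), therefore reduces Eq. (7) to
$$(\nabla f,Ag)+(\nabla g,Af)=0.\tag{14}$$
As $\nabla\cdot A=\mathcal LJ=0$, an integration by parts gives $\bigl(f,(A_\mu^T-A_\mu)\partial_\mu g\bigr)=0$. Choosing $g=x_\nu v$ near the support of $f$ shows that each $A_\nu$ is symmetric. In [11] the matrix $KJ$ is symmetric. In that case, by Eq. (13), short range correlations also require $\Psi$ to be symmetric.

## 5. Concluding Remarks

The proof that $\mathcal LJ=0$ used the form of $\mathcal L$ only through the fact that it is the divergence of a differential operator with smooth coefficients. Under (R), (C1) and (L1), it therefore applies equally to anisotropic transport and to external fields, and it requires no Einstein relation between the noise and the transport coefficients.

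The proof is also local, since it can be carried out in any open subset of $\Omega$. Thus every neighbourhood of a point at which $\mathcal LJ\ne0$ contains two disjoint regions whose fluctuations are correlated. As in [9], the hypotheses themselves are assumptions on the macroscopic limit, and we have not derived them from the microscopic dynamics.
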